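# Powerset lattices and sets interpretations in trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet and Löding proved that if a lattice of finite sets is interpreted in a tree by finite sets of nodes, then its atoms can be definably coded by single nodes. They conjectured that this extends to interpretations by arbitrary sets. We prove the conjecture for full powerset lattices, with one parameter-free formula for all trees. If quotients are allowed, one set parameter is sufficient and in general necessary. For lattices of finite sets, a coding with a parameter exists exactly when the lattice is countable. We also show that every countable ω-tree-automatic structure is tree-automatic, whether or not its presentation is injective.

## 1. Introduction

A sets interpretation builds a structure whose elements are subsets of a given structure and whose relations are specified in monadic second-order logic (MSO). First-order questions about the new structure thereby become monadic questions about the old one. From the infinite binary tree one obtains the tree-automatic structures if only finite sets are used, and the ω-tree-automatic structures if arbitrary sets are allowed. It is usually hard to show that a given structure does *not* arise in this way.

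For finite sets, Colcombet and Löding [CL07, Theorem 4.3] gave a general tool. If a finite sets interpretation produces from a tree the lattice $\mathcal P^F(E)$ of finite subsets of a set $E$, then a formula depending only on the interpretation maps the atoms injectively to nodes. They conjectured that the theorem holds for arbitrary sets [CL07, Section 2.3]. They also asked whether arbitrary sets yield more countable structures from trees than finite sets do.

Later work on infinite sets concerns mainly injective interpretations, in which each element has one representative. Niwiński's analysis of countable regular tree languages [Niw91] shows that countable injectively ω-tree-automatic structures are tree-automatic. Bárány, Kaiser and Rabinovich [BKR10] proved that an MSO-definable family of sets in a tree is countable or has size $2^{\aleph_0}$, and that MSO can express which case holds. Rabinovich and Rubin [RR12] showed how to replace injective set interpretations in trees by finitary ones. Quotients cannot be eliminated in general [HKMN08]. Kaiser, Rubin and Bárány [KRB08] eliminated them for countable structures presented by infinite *words*. Recent work on simplifying interpretations treats finite trees [GLN25] and countable chains [Rab26].

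We prove two results. The first, Theorem 3.1, says that the classes of a definable equivalence relation on the subsets of a tree can be coded by finite sets, provided there are fewer than $2^{\aleph_0}$ of them. This extends the elimination of countable quotients in [KRB08] from words to trees, and answers the question on countable structures even in the presence of quotients.

The second and main result, Theorem 3.5, settles the conjecture. Once infinite sets are allowed, one must decide whether the lattice is $\mathcal P^F(E)$ or the full powerset $\mathcal P(E)$. The table shows what a definable injection from atoms to nodes requires in each case.

| Lattice | Injective interpretation | Interpretation with quotient |
|---|---|---|
| $\mathcal P(E)$ | **no parameter** | one parameter |
| $\mathcal P^F(E)$, $E$ countable | one parameter | one parameter |
| $\mathcal P^F(E)$, $E$ uncountable | impossible | impossible |

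Every case occurs, and none of the parameters can be removed (Proposition 3.6). So the conjecture is true for $\mathcal P(E)$, and false if $\mathcal P^F(E)$ is kept unchanged. In all cases the atoms can be coded without parameters by boundedly many copies of the nodes and branches.

Section 2 contains the definitions. Section 3 proves the first result and states the second. Section 4 gives applications, including a determination of the ω-tree-automatic ordinals in the non-injective case, which Finkel and Todorčević [FT12] left open. Section 5 proves the main result and its optimality.

## 2. Definitions and elementary results

### 2.1. Trees

A *tree* $t$ is a nonempty prefix-closed subset of $\{0,1\}^*$ labelled by a finite alphabet. As in [CL07], each node has zero or two sons. The prefix order is $\sqsubseteq$, the root is $\epsilon$, and $\Delta_2$ is the complete unlabelled tree. A *branch* is an infinite path from the root, viewed as a set of nodes. We write $(t,\bar X)$ for $t$ with the sets $\bar X$ added to the labels.

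A *context* is a tree in which one leaf, other than the root, is replaced by a hole. Its *spine* is the set of nodes above the hole. Substitution into the hole gives products $FG$, $Fs$ and $F_0F_1\cdots$ of contexts $F,G,F_i$ and trees $s$. In an infinite product the spines join into a branch, also called the spine. We put $F^\omega=FF\cdots$.

The *cone* $t_u$ is the subtree rooted at $u$. For $u\sqsubset v$, the *segment* $[u,v)$ is the context $t_u\setminus t_v$. A *piece* is a cone or a segment. For a piece $Z$, put
$$X[Y/Z]=(X\setminus Z)\cup(Y\cap Z).$$

A set of nodes is *finitary* if it contains no infinite antichain. By König's lemma, a prefix-closed finitary set has only finitely many nodes with both sons in the set. It is therefore a union of finitely many branches and finite paths.

Every nonempty finitary set has a lexicographically least node. Hence finitary sets are linearly ordered by putting $X<Y$ if the least node of $X\mathbin\triangle Y$ belongs to $Y$. This order, its lexicographic extension to tuples, and finiteness of sets are all expressible in MSO.

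### 2.2. Logic and types

The *$k$-type* of a tree or context is its MSO theory up to quantifier rank $k$. The signature includes a predicate for the root and, in a context, predicates for the spine and for the position of the hole. There are finitely many $k$-types, each described by a formula. The type *of $\bar X$ on a piece* is the type of that piece in $(t,\bar X)$. Free node variables are treated as singletons.

We use the following standard facts of the composition method [She75, Tho97].

- **(C1)** The $k$-types of $FG$, of $Fs$, and of $F_0F_1\cdots$ with its spine marked are determined by the $k$-types of the factors.
- **(C2)** Replacing a cone that contains no hole by a tree of the same $k$-type preserves the $k$-type of a tree or context.
- **(C3)** If $Z,Z'$ have the same $(k+1)$-type, then for every $Y\subseteq Z$ there is $Y'\subseteq Z'$ such that $(Z,Y)$ and $(Z',Y')$ have the same $k$-type.

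In particular the $k$-types of contexts form a finite semigroup. An infinite subset $H$ of a branch is *homogeneous* for $\bar X$ if $\bar X$ has the same type on all segments between nodes of $H$. That type is idempotent. By Ramsey's theorem, every infinite subset of a branch contains a homogeneous one.

**Lemma 2.1.**

(a) *In any tree, MSO-definable sets of branches and binary relations on branches are Borel. In particular, a definable set of fewer than $2^{\aleph_0}$ branches is countable.*

(b) *The members of a countable set $\mathcal B$ of branches have pairwise disjoint tails. There is a set $P$ such that each $\beta\in\mathcal B$ has a last node $\mathrm{last}_P(\beta)$ outside $P$, and $\mathrm{last}_P$ is injective on $\mathcal B$.*

*Proof.* (a) The sequence of types of the one-step segments along $\beta$ depends continuously on $\beta$, and it determines the type of $(t,\beta)$. By Ramsey's theorem, the sequences giving a fixed type form a finite union of languages $UV^\omega$ with $U,V$ regular. Such languages are Borel. For two branches that split at a given node, apply this in the cones of its sons and use composition. The last assertion is the perfect set property of Borel sets.

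(b) Enumerate $\mathcal B$ as $\beta_0,\beta_1,\dots$, and choose $v_n\in\beta_n$ on none of the earlier branches. The tails $\beta_n\cap t_{v_n}$ are disjoint. Let $P$ be their union with the nodes $v_n$ removed. Then $\mathrm{last}_P(\beta_n)=v_n$. ∎

### 2.3. Interpretations

A *sets interpretation* $\mathcal I$ consists of MSO formulas with free set variables that define a domain, relations on it, and a congruence $\sim$. We write $\mathcal I(t)$ for the resulting quotient structure. The interpretation is *injective on $t$* if $\sim$ is equality. A *finite sets interpretation* is injective and uses finite sets and weak MSO (WMSO). An *MSO interpretation* represents elements by single nodes.

A structure is ω-tree-automatic if it is isomorphic to some $\mathcal I(\Delta_2)$. It is tree-automatic if and only if it is finite sets interpretable in $\Delta_2$ [CL07, Section 3].

Unless a parameter is mentioned, *definable* means definable by a parameter-free MSO formula computable from the formulas initially given. Neither these formulas nor our constants depend on the tree. A map on classes is defined through their representatives. A component ranging over a fixed finite set is described by one formula for each value. We extend a partial equivalence relation to all sets by adding one class.

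Let $\sim$ be an equivalence relation on the subsets of $t$, defined by a formula of rank at most $k$. An *$m$-variant* of $X$ on a piece $Z$ is a set that agrees with $X$ outside $Z$ and has the same $m$-type as $X$ on $Z$. Let $V_m(X,Z)$ be the set of classes of these variants. It decreases as $m$ grows. By (C2), it increases when a cone is replaced by a piece containing it.

**Lemma 2.2 (independence).**

(a) *Let $X'$ be a $k$-variant of $X$ on a piece disjoint from $Z$. Then $X[Y/Z]\sim X[Y'/Z]$ if and only if $X'[Y/Z]\sim X'[Y'/Z]$.*

(b) *Let $Z_1,\dots,Z_n$ be disjoint pieces. Suppose that $Y,Y'$ agree with $X$ outside these pieces and have the same $k$-type as $X$ on each of them. If $X[Y/Z_i]\sim X[Y'/Z_i]$ for all $i$, then $Y\sim Y'$.*

*Proof.* In (a), the two pairs differ only on a piece where they equal $(X,X)$ and $(X',X')$. These have the same $k$-type there. For (b), change $Y$ into $Y'$ one piece at a time. Repeated use of (a) shows that each step preserves the class. ∎

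**Lemma 2.3 (change of representative).** *If $X\sim X'$ and $m\ge k$, then $V_{m+1}(X,Z)\subseteq V_m(X',Z)$.*

*Proof.* Let $Y$ be an $(m+1)$-variant of $X$ on $Z$. By (C3), there is $Y'$, equal to $X'$ outside $Z$, such that $(Y,Y')$ and $(X,X')$ have the same $m$-type on $Z$. Then $Y'$ is an $m$-variant of $X'$, and $Y\sim Y'$ by composition. ∎

## 3. Sets interpretations on trees

### 3.1. Quotients with few classes

**Theorem 3.1.** *Fix an MSO formula $\Phi(X,Y)$. In every tree in which $\Phi$ defines an equivalence relation with fewer than $2^{\aleph_0}$ classes, the following hold.*

(a) *There is a definable injection from the classes to tuples of finitary sets. In particular, a linear order on the classes is definable.*

(b) *A formula depending only on $\Phi$ defines, for a suitable set parameter $P$, an injection from the classes to tuples of finite sets. In particular, there are countably many classes.*

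Throughout this subsection, $\sim$ is such a relation and $k$ bounds the rank of $\Phi$. The first lemma is a form of the shuffling argument of [KRB08]. It is the only place in the proof of (a) where the number of classes matters.

**Lemma 3.2 (switching).** *Let $v_0\sqsubset v_1\sqsubset\cdots$, and suppose that $X$ and $Y$ have the same $k$-type on each $[v_i,v_{i+1})$. Then $X[Y/t_{v_i}]\sim X$ for all but finitely many $i$.*

*Proof.* The hypothesis passes to subsequences, so it suffices to find one such $i$. We may thus assume that the nodes $v_i$ are homogeneous for $(X,Y)$. Let $p$ be the type of $(X,Y)$ on the segments. Let $q$ be the type of $(X,X)$, which is also that of $(Y,Y)$. Both are idempotent.

For $A\subseteq\{1,2,\dots\}$, let $X_A$ agree with $Y$ on $[v_i,v_{i+1})$ for $i\in A$, and with $X$ elsewhere. Call $(A,B)$ *spread* if $A\subseteq B$ and $B\setminus A$ is infinite and co-infinite. For such a pair, $(X_A,X_B)$ equals $(X,X)$ outside $t_{v_0}$. After grouping consecutive segments of equal type, it has the types $q,p,q,p,\dots$ from $v_0$ on. So all spread pairs give the same $k$-type of $(t,X_A,X_B)$.

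Identify the positive integers with $\mathbb Q$, and for real $\rho$ let $A_\rho$ be the set of rationals below $\rho$. Two of the sets $X_{A_\rho}$ are equivalent, and their index sets form a spread pair. Hence $X_A\sim X_B$ for every spread pair. By transitivity,
$$X=X_\emptyset\sim X_{\{2,4,6,\dots\}}\sim X_{\{1,2,3,\dots\}}=X[Y/t_{v_1}].\qquad∎$$

Let $S_m(X)$ be the prefix-closed set of nodes $v$ with $|V_m(X,t_v)|>1$. These nodes are the analogue, modulo $\sim$, of the D-nodes of [BKR10].

**Lemma 3.3.** *If $v_0\sqsubset v_1\sqsubset\cdots$, then $|V_k(X,[v_i,v_{i+1}))|=1$ for all but finitely many $i$. Consequently, $S_k(X)$ is finitary.*

*Proof.* On each segment choose a $k$-variant $Y_i$ of $X$, inequivalent to $X$ if possible. Let $Y$ agree with $Y_i$ on the $i$th segment for every $i$. For large $i$, Lemma 3.2 gives
$$X[Y/t_{v_i}]\sim X\sim X[Y/t_{v_{i+1}}].$$
The last set is a $k$-variant of $X$ on $t_{v_{i+1}}$, and the first is obtained from it by inserting $Y_i$ on $[v_i,v_{i+1})$. Lemma 2.2(a) gives $Y_i\sim X$.

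Suppose that $S_k(X)$ contains an infinite antichain. By König's lemma, some branch has infinitely many elements of the antichain below each of its nodes. This branch avoids the antichain. It can therefore be cut into segments that each contain the cone of one of these elements, contrary to the first assertion. ∎

The set $S_m(X)$ may contain branches. We next show that a branch disappears from it once that branch is marked in the tree.

**Lemma 3.4.** *There is a constant $m\ge k+1$ such that, for every set $X$ and branch $\beta$, the set $S_m(X)$ computed in the tree $(t,\beta)$ does not contain $\beta$.*

*Proof.* For a $k$-type $e$ and a $(k+1)$-type $f$, consider the following sentence about a tree with a marked branch and a marked set:

> The branch has an infinite subset containing the root such that, on every segment between two of its nodes, the marked set has $k$-type $e$ and the unmarked tree has $(k+1)$-type $f$.

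Let $m\ge k+1$ bound the ranks of these finitely many sentences.

Choose an infinite $H\subseteq\beta$ on whose segments $X$ has a constant $k$-type $e$ and $t$ has a constant $(k+1)$-type $f$. Let $v\in H$, and let $Y$ be an $m$-variant of $X$ on $t_v$ in $(t,\beta)$. We claim that $Y$ is equivalent to a $k$-variant of $X$ on some segment $[v,w)$ with $w\in H$.

By the choice of $m$, there is an infinite $H'\subseteq\beta$, starting at $v$, on whose segments $Y$ has type $e$ and $t$ has type $f$. Choose
$$v\sqsubset a_0\sqsubset b_0\sqsubset a_1\sqsubset b_1\sqsubset\cdots,\qquad a_i\in H,\quad b_i\in H'.$$
By Ramsey's theorem we may assume that, for $i<j$, the segments $[a_i,b_j)$ of $t$ have a constant $(k+1)$-type $g$, and the segments $[b_i,a_j)$ have a constant $(k+1)$-type $g'$.

Cutting $[v,b_1)$ at $a_0$ gives $f=fg$. Cutting $[a_0,b_2)$ at $a_1$ gives $g=fg$. Thus $g=f$. Likewise, cutting $[v,a_1)$ at $b_0$ and $[b_0,a_2)$ at $b_1$ gives $g'=f$.

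All consecutive segments of $b_0,a_1,b_2,a_3,\dots$ therefore have type $f$. By (C3), some set $T$ has $k$-type $e$ on each of them. Since $e$ is idempotent, $T$ has the same type as $Y$ on each $[b_{2i},b_{2i+2})$, and the same type as $X$ on each $[a_{2i+1},a_{2i+3})$. Two applications of Lemma 3.2 give nodes $b=b_{2i}\sqsubset w=a_{2j+1}$ with
$$Y\sim Y[T/t_b]\sim Y[T/t_b][X/t_w].$$
The last set agrees with $X$ outside $[v,w)$ and has type $e$ on $[v,w)$. This proves the claim.

If the lemma failed, then for every $v\in H$ there would be $w\in H$ with $|V_k(X,[v,w))|>1$. Iterating contradicts Lemma 3.3. ∎

*Proof of Theorem 3.1.* (a) We adapt the descriptions used for finite sets in [CL07, Theorem 4.1]. For a class $c$, put
$$I(c)=\bigcap_{X\in c}S_k(X).$$
This set is prefix-closed and finitary. By Lemma 2.3, it contains $S_{k+1}(X)$ for every $X\in c$.

Write $S'_m$ for $S_m$ computed in $(t,I(c))$, with $m$ as in Lemma 3.4. For $X\in c$ we have $S'_m(X)\subseteq S_{k+1}(X)\subseteq I(c)$. If $\beta\subseteq I(c)$ is a branch, then $I(c)\cap t_v=\beta\cap t_v$ for all sufficiently deep $v\in\beta$. Lemma 3.4 thus shows that $S'_m(X)$ contains no branch. By König's lemma it is finite. Put
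$$U(c)=\bigcap_{X\in c}S'_m(X).$$
This finite prefix-closed set contains $S'_{m+1}(X)$ for every $X\in c$, again by Lemma 2.3. Its *border* is the finite set of minimal nodes outside it.

The *description* of $X\in c$ is the tuple consisting of:

- the sets $I(c)$, $U(c)$ and $X\cap U(c)$;
- for each $(m+1)$-type, the set of border nodes $w$ such that $(I(c),X)$ has that type on $t_w$.

Suppose that $X'$ has the same description as $X$. For every border node $w$ we have $X[X'/t_w]\sim X$, because $w\notin S'_{m+1}(X)$. Lemma 2.2(b) gives $X'\sim X$. So different classes have different descriptions. Descriptions are definable, and each class has only finitely many. We map $c$ to its least description.

(b) Only the component $I(c)$ can be infinite. The branches contained in some $I(c)$ form a definable set $\mathcal B$ of size less than $2^{\aleph_0}$. By Lemma 2.1, $\mathcal B$ is countable and $\mathrm{last}_P$ is injective on it for some $P$. Replace $I(c)$ by the set of its maximal nodes and the set $\{\mathrm{last}_P(\beta):\beta\subseteq I(c)\}$. These two finite sets determine $I(c)$. ∎

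### 3.2. Sets interpretations and powerset lattices

A *powerset order* over $E$ is a structure isomorphic to $(\mathcal L,\subseteq)$, where $\mathcal P^F(E)\subseteq\mathcal L\subseteq\mathcal P(E)$. It is *full* if $\mathcal L=\mathcal P(E)$. Its *atoms* are the singletons, which we identify with the elements of $E$.

**Theorem 3.5 (main result).** *For every sets interpretation $\mathcal I$ of a binary relation $\preceq$, there are MSO formulas $\mathit{Code}(X,x)$ and $\mathit{Code}'(X,x,P)$ and a constant $L$ with the following properties. Let $t$ be any tree such that $\mathcal I(t)$ is a powerset order over a set $E$.*

1. *If $\mathcal I(t)$ is full and $\mathcal I$ is injective on $t$, then $\mathit{Code}$ defines an injection from the atoms to the nodes of $t$. The same holds, without these two assumptions, if every atom has a finite representative.*
2. *If $\mathcal I(t)$ is full, or if $E$ is countable, then $\mathit{Code}'$ defines such an injection for some set $P$.*
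3. *In every case there is a definable injection from the atoms to pairs $(\ell,j)$, where $\ell$ is a node or a branch and $1\le j\le L$.*

The first sentence of (1) is the conjectured statement. The second recovers the theorem of [CL07], whose formula is moreover in WMSO. The hypotheses of the theorem are sharp in the following sense.

**Proposition 3.6.**

(a) *For $|E|=2^{\aleph_0}$, the lattice $\mathcal P^F(E)$ has an injective sets interpretation in $\Delta_2$.*

(b) *There are a tree $t$, a countable set $E$, an injective interpretation of $\mathcal P^F(E)$ in $t$, and a non-injective interpretation of $\mathcal P(E)$ in $t$, such that in neither case does any parameter-free MSO formula define an injection from atoms to nodes.*

Both statements are proved in Section 5. For a relational structure $\mathcal S$, let $\mathcal P(\mathcal S)$ be the powerset of its universe, ordered by inclusion, with the relations of $\mathcal S$ placed on the singletons.

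**Corollary 3.7.** *If $\mathcal I(t)\cong\mathcal P(\mathcal S)$, then $\mathcal S$ is MSO-interpretable in $(t,P)$ for some $P$. If $\mathcal I$ is injective on $t$, then $\mathcal S$ is MSO-interpretable in $t$. The resulting interpretations depend only on $\mathcal I$.*

*Proof.* Transport the relations on atoms along $\mathit{Code}'$ or $\mathit{Code}$. ∎

## 4. Applications

We use Rabin's basis theorem: an MSO formula satisfied by some set in $\Delta_2$ is satisfied by a regular set, and regular sets are definable in $\Delta_2$ (see [Tho97]).

### 4.1. Countable structures

**Corollary 4.1.** *Every countable structure of the form $\mathcal I(t)$ is finite sets interpretable in some tree. A countable structure is ω-tree-automatic if and only if it is tree-automatic.*

*Proof.* By Theorem 3.1(b), the structure has an injective MSO presentation in $(t,P)$ by tuples of finite sets. Replace each node by a fixed finite labelled gadget with one extra leaf for each component. Tuples then become single finite sets.

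Let $n$ bound the ranks of the resulting formulas. Label each node by the $n$-type of its cone, with all set variables empty, and call the resulting tree $t'$. In $t'$, a WMSO formula can evaluate the given formulas on finite arguments. It guesses a finite prefix-closed set containing the arguments and computes types upwards from its border.

The required property of $P$ is expressible in MSO. So if $t=\Delta_2$, we may take $P$ regular. Then $t'$ is regular, hence WMSO-interpretable in $\Delta_2$, and composing the interpretations gives a tree-automatic presentation. The converse is immediate. ∎

Neither the free monoid on two letters nor the random graph is finite sets interpretable in a tree [CL07, Sections 5.1 and 5.3]. It follows that neither has a sets interpretation in any tree, even with a quotient.

### 4.2. Cardinality quantifiers

For injective presentations, the next statement is due to [BKR10].

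**Corollary 4.2.** *In every ω-tree-automatic structure, a set that is first-order definable with parameters is countable or has size $2^{\aleph_0}$. First-order logic with the quantifiers "infinitely many" and "uncountably many" is decidable on these structures.*

*Proof.* Treat representatives of the parameters as labels. Apply Theorem 3.1(b) to the equivalence relation whose classes are the solutions of a given formula, together with one extra class. This gives the dichotomy.

There are countably many solutions exactly when, for some $P$, the formula of that theorem defines an injection into tuples of finite sets. There are finitely many exactly when, in addition, the union of all components of these tuples is finite. Both conditions are in MSO. We can therefore translate the quantifiers inductively and apply the decidability of the MSO theory of $\Delta_2$. ∎

### 4.3. Ordinals

Finkel and Todorčević [FT12] proved the second assertion below for injective presentations.

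**Corollary 4.3.** *Every well-order of the form $\mathcal I(t)$ is countable. The ω-tree-automatic ordinals are exactly those below $\omega^{\omega^\omega}$.*

*Proof.* Let $k$ also bound the rank of the order. In the proof of Lemma 3.2, all pairs $(X_{A_\rho},X_{A_\sigma})$ with $\rho<\sigma$ have the same type. If these sets were inequivalent, they would give a strictly monotone map from $\mathbb R$ into a well-order, which is impossible. So Lemma 3.2, and with it Theorem 3.1(a), holds here without a cardinality assumption.

The set $\mathcal B$ of branches contained in some $I(c)$ has a definable well-order: compare first the least classes $c$ in which two branches occur, and then the branches as finitary sets. By Lemma 2.1, both $\mathcal B$ and this order are Borel. A Cantor set has no Borel well-order [Kec95, 8.48], so $\mathcal B$ is countable. Hence there are countably many descriptions and countably many classes.

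Now apply Corollary 4.1 and Delhommé's theorem that the tree-automatic ordinals are those below $\omega^{\omega^\omega}$ [Del04]. ∎

### 4.4. Powerset structures

**Corollary 4.4.** *The structure $\mathcal P(\mathcal S)$ is ω-tree-automatic if and only if $\mathcal S$ is MSO-interpretable in $\Delta_2$.*

*Proof.* The condition that $\mathit{Code}'$ defines an injection is an MSO property of $P$. So the parameter in Corollary 3.7 can be taken regular and then eliminated. Conversely, the subsets of the domain of an MSO interpretation of $\mathcal S$ present $\mathcal P(\mathcal S)$. ∎

## 5. Proof of the main result

### 5.1. First definitions and plan of the proof

Fix $\mathcal I$, and let $\mathcal I(t)$ be a powerset order over $E$. Write $X\approx X'$ if $X,X'$ represent the same atom or if neither represents an atom. Let $\mu(X,Y)$ say that $X$ represents an atom lying below the element represented by $Y$.

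Let $k$ bound the ranks of the formulas for $\approx$, for $\mu$, and for representing an atom. The sets $V_m$ now refer to $\approx$. Let $N$ bound the number of $k$-types of pairs of sets on pieces, and put $K=2N^2$. A map is *bounded* if its fibres have size at most a constant independent of $t$.

In Sections 5.2 and 5.3 we construct a bounded definable map from atoms to nodes and branches. A parameter suffices to turn countably many branches into nodes. In Section 5.4 we show that no parameter is needed when every set of these branches has a *unique* code. Section 5.5 turns bounded maps into injections.

### 5.2. Important nodes

The next lemma adapts the counting argument of [CL07, Lemma 6.3] to quotients.

**Lemma 5.1.** *If $X$ represents an atom and $v\ne\epsilon$, then $|V_k(X,t_v)|\le K$ or $|V_k(X,[\epsilon,v))|\le K$.*

*Proof.* Let $X_1,\dots,X_n$ be inequivalent $k$-variants of $X$ on $t_v$, and let $X'_1,\dots,X'_n$ be inequivalent $k$-variants on $[\epsilon,v)$. Each set $X_{ij}=X'_j[X_i/t_v]$ has the same $k$-type as $X$, and so represents an atom. By Lemma 2.2(a), the entries in any one row or column of this array are inequivalent.

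Each atom occurs at most $N$ times. Indeed, suppose that $X_{ij}\approx A\approx X_{i'j'}$ and that $(X_i,A)$ and $(X_{i'},A)$ have the same type on $t_v$. Then $X_{i'j}\approx A$, so $i=i'$ and hence $j=j'$. The array thus represents at least $n^2/N$ atoms.

Every subset of these atoms is represented by some $Y$. But the set of pairs $(i,j)$ satisfying $\mu(X_{ij},Y)$ is determined by the types of the $(X_i,Y)$ on $t_v$ and of the $(X'_j,Y)$ on $[\epsilon,v)$. Therefore $2^{n^2/N}\le N^{2n}$, which gives $n\le K$. ∎

A node $v$ is *important* for an atom $a$ if $v=\epsilon$, or if $|V_k(X,t_v)|>K$ for every representative $X$ of $a$. The important nodes form a definable prefix-closed set. If $v,w$ are incomparable, then $t_w\subseteq[\epsilon,v)$, so by Lemma 5.1 they cannot both be important. The important nodes therefore form a finite path or a branch. We define $\mathrm{loc}(a)$ to be the last node of the path in the first case, and the branch in the second.

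**Lemma 5.2.** *The number of atoms with $\mathrm{loc}(a)=v$, for a node $v$, is bounded by a constant.*

*Proof.* The complement of $\{v\}$ consists of at most three pieces, namely $[\epsilon,v)$, $t_{v0}$ and $t_{v1}$. Let $X$ represent an atom located at $v$. Then $|V_{k+1}(X,Z)|\le K$ for each of these pieces $Z$. For the segment this follows from Lemma 5.1. For the cones it follows from Lemma 2.3, since the sons of $v$ are not important.

Group the representatives by whether they contain $v$ and by their $(k+1)$-types on the pieces. The number of groups is bounded. Fix $X$ in one group. By Lemma 2.2(b), the class of any member $Y$ of the group is determined by the classes of the sets $X[Y/Z]$. So each group represents at most $K^3$ atoms. ∎

### 5.3. Atoms located at branches

**Lemma 5.3.** *At most $KN^2$ atoms are located at any one branch $\beta$.*

*Proof.* Otherwise take $KN^2+1$ such atoms, a representative of each, and a set $Y$ representing exactly this finite set of atoms. Choose $\epsilon\sqsubset v_0\sqsubset v_1\sqsubset\cdots$ on $\beta$ such that the $v_j$ are homogeneous for all the pairs $(X,Y)$, with $X$ among these representatives. For $K+1$ of them, say $X_0,\dots,X_K$, the pairs $(X_i,Y)$ have the same $k$-type on $[\epsilon,v_0)$ and the same $k$-type on every $[v_j,v_{j+1})$.

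In the tree $(t,Y)$, consider the equivalence relation
$$X\approx X'\quad\text{or}\quad\neg\mu(X,Y)\wedge\neg\mu(X',Y).$$
It has rank at most $k$ and finitely many classes. Lemma 3.2 gives, for large $j$,
$$X_i[X_0/t_{v_j}]\approx X_i\qquad(0\le i\le K).$$
The sets on the left are $K+1$ inequivalent $k$-variants of $X_0$ on $[\epsilon,v_j)$. Since $v_j$ is important for the atom of $X_0$, this contradicts Lemma 5.1. ∎

So $\mathrm{loc}$ is bounded. The elements of its fibres can be numbered.

**Lemma 5.4.** *Let $g$ be a bounded definable map from the atoms to nodes and branches. There is a definable map $j$ that numbers each fibre of $g$ consecutively from $1$.*

*Proof.* For a value $\ell$ of $g$, work in $(t,\ell)$ with the equivalence relation whose classes are the atoms in $g^{-1}(\ell)$, together with one extra class. Theorem 3.1(a) orders these classes by a formula independent of $\ell$. Let $j(a)$ be the position of $a$ in its fibre. ∎

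### 5.4. Unique codes for sets of branches

A *coloured* tree or context is one with a distinguished set of branches. A product inherits the coloured branches of its factors. In particular, the spine of $F^\omega$ is not coloured.

Extend MSO by the atomic formulas "$Z$ is a coloured branch" and "$Z$ is empty". Write $s\equiv_n s'$ if two coloured trees agree on all sentences of rank at most $n$ in this logic. This relation has finitely many classes. Moreover,
$$s\equiv_n s'\quad\Longrightarrow\quad(Fs,x)\equiv_n(Fs',x)\qquad\text{for every node }x\text{ of }F.\tag{$*$}$$
To see this, play the Ehrenfeucht–Fraïssé game by copying moves in $F$ and following a winning strategy in $s,s'$. The new atomic formulas are preserved. Indeed, a set is a coloured branch of $Fs$ exactly when it is a coloured branch of $F$ with empty part in $s$, or the spine of $F$ followed by a coloured branch of $s$.

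**Lemma 5.5 (collapse).** *Let $\mathcal T$ be a nonempty class of coloured trees, $\mathcal F$ a class of coloured contexts, and $C(\cdot,\cdot)$ a tree with two holes. Suppose that, for all $F,G\in\mathcal F$ and $s\in\mathcal T$,*
$$FG,\ C(s,\cdot),\ C(\cdot,s)\in\mathcal F\qquad\text{and}\qquad Fs,\ F^\omega\in\mathcal T.$$
*Then for every $n$ there is $W\in\mathcal F$ such that $Ws\equiv_n Ws'$ for all $s,s'\in\mathcal T$.*

*Proof.* By $(*)$, the class $\mathcal F$ acts on the finite set $Q=\mathcal T/{\equiv_n}$. Choose $W$ whose image $Q_0=WQ$ is as small as possible. For every $F\in\mathcal F$, the context $WF$ permutes $Q_0$, since $WFWQ\subseteq Q_0$ and this inclusion cannot be strict.

Let $a,b\in\mathcal T$ have their classes in $Q_0$. Put $G_a=WC(a,\cdot)$ and $G_b=WC(b,\cdot)$. Choose $p\ge1$ such that $G_a^{p+1}$ acts as the identity on $Q_0$, and let $z=(G_a^pG_b)^\omega$. Then $z=G_a^pG_bz$, and the class of $G_bz$ lies in $Q_0$. Hence
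$$WC(a,z)=G_az=G_a^{p+1}G_bz\equiv_n G_bz=WC(b,z).$$
Since $WC(\cdot,z)$ permutes $Q_0$, we get $a\equiv_n b$. Thus $|Q_0|=1$. ∎

Now fix three formulas. In any tree, they define a set $\mathcal B$ of branches, a family $\mathcal D$ of sets, and a subset $[Y]\subseteq\mathcal B$ for each $Y\in\mathcal D$. Call the tree *good* if $Y\mapsto[Y]$ is a bijection from $\mathcal D$ onto $\mathcal P(\mathcal B)$.

**Proposition 5.6.** *In good trees there is a bounded definable map from $\mathcal B$ to the nodes.*

*Proof.* We first check that goodness is expressible in MSO. In a good tree $2^{|\mathcal B|}\le2^{\aleph_0}$, so $|\mathcal B|<2^{\aleph_0}$, and $\mathcal B$ is countable by Lemma 2.1. Thus a tree is good exactly when the following hold:

- the map $Y\mapsto[Y]$ is injective;
- for some $P$, the map $\mathrm{last}_P$ is defined and injective on $\mathcal B$, and the preimage of every set of nodes is of the form $[Y]$.

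Let $r$ bound the rank of this sentence and of the formula defining $\mathcal B$.

For an idempotent $r$-type $f$, an *$f$-branch* of a tree is the spine of a factorization of that tree into contexts of type $f$. A *handle* of a branch $\beta$ is a pair $(v,f)$ such that $v\in\beta$ and $\beta\cap t_v$ is an $f$-branch of $t_v$. Handles are definable, and every branch has one by Ramsey's theorem.

We claim that, in a good tree, distinct members of $\mathcal B$ have no common handle. The proposition follows by mapping each branch to the highest node occurring in one of its handles, since there are finitely many $r$-types.

Suppose that distinct $\beta,\beta'\in\mathcal B$ have the common handle $(v,f)$. Let $\tau$ be the $r$-type of $t_v$, and put $A=[\epsilon,v)$, omitting $A$ if $v=\epsilon$. Every infinite product of contexts of type $f$ has type $\tau$, and $f\tau=\tau$. By (C1), for every tree $s$ of type $\tau$:

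> $(**)$ The tree $As$ is good, and every $f$-branch of $s$ extends to a member of its set $\mathcal B$.

Choose incomparable cut points $u,u'$ of the factorizations along $\beta,\beta'$. Let $C(\cdot,\cdot)$ be $t_v$ with holes at $u$ and $u'$. The cones $t_u,t_{u'}$ have type $\tau$, and the segments $[v,u),[v,u')$ have type $f$. By (C2), both $C(s,\cdot)$ and $C(\cdot,s)$ have type $f$ whenever $s$ has type $\tau$.

Let $\mathcal T$ consist of the coloured trees of underlying type $\tau$ in which every coloured branch is an $f$-branch. Let $\mathcal F$ consist of the coloured contexts $F$ of underlying type $f$ with $F\mathcal T\subseteq\mathcal T$. We verify the hypotheses of Lemma 5.5.

- The uncoloured tree $t_v$ belongs to $\mathcal T$, and $\mathcal F$ is closed under products.
- For $s,s'\in\mathcal T$, the factorizations $C(s,s')=C(s,\cdot)s'=C(\cdot,s')s$ show that $C(s,s')$ has type $\tau$ and that its coloured branches are $f$-branches. So $C(s,\cdot)$ and $C(\cdot,s)$ belong to $\mathcal F$.
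- For $F\in\mathcal F$, the uncoloured version $s_0$ of $F^\omega$ belongs to $\mathcal T$. Each coloured branch of $F^\omega$ is coloured in some $F^is_0\in\mathcal T$, which has the same underlying tree. It is therefore an $f$-branch, and $F^\omega\in\mathcal T$.

Let $\eta(x)$ be the formula of the extended logic saying that $x\in Y$ for some $Y\in\mathcal D$ such that $[Y]$ is the set of coloured branches. In a good tree whose coloured branches lie in $\mathcal B$, it defines the unique code of the colouring. Let $n$ be the rank of $\eta$, and take $W$ from Lemma 5.5.

Put $s_-=W^\omega$, and obtain $s_+$ from it by colouring the spine as well. Both trees belong to $\mathcal T$. Since $s_-=Ws_-$ and $s_+=Ws_+$, we have $s_-\equiv_n s_+$.

By $(**)$, the trees $As_-$ and $As_+$ are colourings of one good tree by two different subsets of its set $\mathcal B$. Every node $x$ of that tree lies in some $AW^i$, and $As_\pm=AW^is_\pm$. By $(*)$, the formula $\eta(x)$ has the same truth value for both colourings. The two different subsets thus have the same code, a contradiction. ∎

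### 5.5. Car parking

We use one result from the original proof. A *zone* $Z$ is a connected set of nodes. Its *frontier* $\partial Z$ consists of its top node and the minimal nodes below that node which lie outside $Z$.

**Lemma 5.7** ([CL07, Lemma 6.17]). *Let $D$ be a definable map from nodes to natural numbers, and suppose that*
$$\sum_{x\in Z}D(x)\le|Z|+K'|\partial Z|$$
*for every finite zone $Z$. If $t$ is finite, suppose also that $\sum_xD(x)\le|t|$. Then there is a definable injection from $\{(x,i):1\le i\le D(x)\}$ to the nodes. Its formulas depend only on $K'$ and on the formulas defining $D$.*

The lemma is stated there for WMSO. To apply it to an MSO-definable $D$, add the boundedly many values of $D$ to the labels. The following count is in the spirit of [CL07, Lemma 6.6].

**Lemma 5.8.** *From a bounded definable map $g$ from atoms to nodes, one can define an injection from atoms to nodes.*

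*Proof.* Put $D(x)=|g^{-1}(x)|$, and number the fibres by Lemma 5.4. Let $\mu_i(x,Y)$ say that the $i$th atom of $g^{-1}(x)$ lies below $Y$. Let $n$ bound the ranks of these formulas, and let $M$ bound the number of $n$-types of sets on pieces.

The complement of a finite zone $Z$ is a disjoint union of at most $|\partial Z|$ pieces. The values $\mu_i(x,Y)$ for $x\in Z$ are determined by $Y\cap Z$ and the $n$-types of $Y$ on these pieces. Every subset of the finite set $g^{-1}(Z)$ is represented by some $Y$. Hence
$$2^{\sum_{x\in Z}D(x)}\le2^{|Z|}M^{|\partial Z|}.$$
If $t$ is finite, then also $2^{|E|}\le2^{|t|}$. So Lemma 5.7 applies with $K'=\lceil\log_2M\rceil$. ∎

### 5.6. Proof of Theorem 3.5

By Lemmas 5.2–5.4, the map $a\mapsto(\mathrm{loc}(a),j(a))$ is a definable injection whose second component is at most a constant $L$. This proves (3).

For $i\le L$, let $\mathcal B_i$ be the set of branches $\beta$ such that $(\beta,i)$ is in the image of this injection. By Lemma 5.8, it remains to give a bounded definable map to nodes on the atoms located at branches. On the other atoms we keep $\mathrm{loc}$.

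For (2), if the order is full then $2^{|E|}\le2^{\aleph_0}$. So under either hypothesis $|E|<2^{\aleph_0}$. By Lemma 2.1, the set $\bigcup_i\mathcal B_i$ is countable, and $\mathrm{last}_P$ is injective on it for some $P$. Use the map $a\mapsto\mathrm{last}_P(\mathrm{loc}(a))$, and apply Lemma 5.8 in $(t,P)$.

For (1), suppose first that the order is full and that $\mathcal I$ is injective on $t$. Let $\mathcal D_i$ consist of the sets $Y$ in the domain of $\mathcal I$ all of whose atoms are mapped into $\mathcal B_i\times\{i\}$. Let $[Y]\subseteq\mathcal B_i$ be the set of locations of these atoms. The map $Y\mapsto[Y]$ is onto $\mathcal P(\mathcal B_i)$ by fullness, and one-to-one by injectivity. Thus $t$ is good, and Proposition 5.6 maps $\mathcal B_i$ boundedly to the nodes. Doing this for each $i$ gives the required map.

Suppose instead that every atom has a finite representative. Map an atom located at $\beta$ to the highest $v\in\beta$ such that some representative is disjoint from $t_v$. At most one atom is sent to the root in this way. For $v\ne\epsilon$, such representatives with the same $k$-type on $[\epsilon,v)$ are $k$-variants of one another on that segment. Since $v$ is important for their atoms, Lemma 5.1 allows at most $K$ atoms for each type. So this map is bounded too.

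Whether every atom has a finite representative is expressible in MSO. The two constructions therefore combine into one formula $\mathit{Code}$. ∎

### 5.7. Proof of Proposition 3.6

Let $E$ be the set of branches of a tree. The finite unions of branches are exactly the prefix-closed finitary sets without maximal nodes. Ordered by inclusion, they give an injective interpretation of $\mathcal P^F(E)$. Taking the tree $\Delta_2$ proves (a).

Call a tree or context *thin* if it has countably many branches. In a thin tree, let a set $Y$ represent $\{\beta:\beta\setminus Y\text{ is finite}\}$. By the disjoint tails of Lemma 2.1(b), every subset of $E$ is represented. This interprets $\mathcal P(E)$ with a quotient.

In both interpretations a branch $\beta$ represents the atom $\{\beta\}$. It suffices, then, to find a thin tree in which no parameter-free formula injects branches into nodes. This is related to the non-uniformizability of skeletons on thin trees proved by Bilkowski and Skrzypczak [BS13]. We give a direct argument.

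Fix a rank $k$, and let $R(\cdot,\cdot)$ be a single node with two holes. Apply Lemma 5.5 to $R$ and to the unlabelled, uncoloured thin trees and contexts. We obtain a thin context $W$ such that all trees $Ws'$, with $s'$ thin, have the same $k$-type.

Let $\Gamma$ be the finite semigroup of $k$-types of thin contexts. Replacing $W$ by a suitable $(WG)^p$, we may assume that its type $f$ is an idempotent in the minimal ideal of $\Gamma$. Then $f\Gamma f$ is a group with identity $f$. Put $s=W^\omega$. Taking inverses in this group gives thin contexts $G_0,G_1$, both beginning with $W$, such that
$$WR(\cdot,s)G_0\qquad\text{and}\qquad WR(s,\cdot)G_1$$
have type $f$. Let $C(\cdot,\cdot)=WR(G_0\,\cdot\,,G_1\,\cdot)$. For every thin tree $s'$, the trees $G_0s'$ and $G_1s'$ have the same $k$-type as $s=Ws$. Hence $C(s',\cdot)$ and $C(\cdot,s')$ both have type $f$.

The thin tree $s_k=C(s,\cdot)^\omega$ has a second factorization
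$$s_k=C(\cdot,s_k)\,WW\cdots.$$
Both factorizations use only contexts of type $f$. Their spines are distinct, and by (C1) they have the same $k$-type in $s_k$.

Let $t$ consist of the branch $0^*$ with $s_k$ attached at $0^k1$ for every $k$. This tree is thin. Suppose that a formula $\varphi(\beta,x)$ of rank $k$ defines an injection from its branches to its nodes. Let $\beta$ follow the spine of $s_k=C(s,\cdot)^\omega$, and let $x$ be its image.

Choose a cut point $v$ of this factorization with $x\notin t_v$. The cone $t_v$ is again $s_k$. So some branch $\beta'\ne\beta$ agrees with $\beta$ outside $t_v$ and has the same $k$-type on $t_v$. Then $\varphi(\beta',x)$ holds as well, contradicting injectivity. ∎
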